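\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Edge sums of random regular graphs: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Label the vertices of a graph by distinct elements of an abelian group. How few different sums can appear on its edges? Alon, Benjamini, Zakharov, and Zhukovskii showed that for the random $d$-regular graph on $n$ vertices the answer is $n^{1-2/d}$ up to a polylogarithmic factor, and that it is $n(1-o(1))$ when $d\gg\ln^2n$. We give a short elementary proof of their theorem. The lower bounds come from one counting argument that covers all degrees at once. The main upper bound comes from one moment estimate for a random binary labelling.

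The proof also gives somewhat more. The lower bound $\Omega(n^{1-2/d})$ holds for all $d\geq3$, the answer is $n(1-o(1))$ already for $d\gg\ln n$, and the upper bound for graphs of maximum degree $d$ improves by a factor of order $d^2$.
\end{abstract}

\section{Introduction}

Let $3\leq d\leq n-1$ with $dn$ even, and let $\mathcal{G}_{n,d}$ be the uniform distribution on $d$-regular graphs with vertex set $[n]=\{1,\ldots,n\}$. The degree may depend on $n$, and ``whp'' means with probability tending to $1$ as $n\to\infty$. For a graph $G$, put
$$
{\sf S}(G):=\min_{H,A}\bigl|\{A(u)+A(v):\ uv\in E(G)\}\bigr|,
$$
where $H$ ranges over all abelian groups and $A$ over all injections $V(G)\to H$.

Alon, Angel, Benjamini, and Lubetzky~\cite{AABL} showed that an expander labelled by distinct integers has $\Omega(\log n)$ edge sums, and that some expanders need no more. Alon, Benjamini, Zakharov, and Zhukovskii~\cite{ABZZ} then found that a typical regular graph needs polynomially many sums, whatever the group. Our purpose is to give a simpler proof of their main theorem.

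\begin{theorem}[{\cite[Theorem 1.1]{ABZZ}}]
\label{th:main}
There are absolute constants $c,C>0$ for which $\mathbf{G}_n\sim\mathcal{G}_{n,d}$ whp satisfies the following.
\begin{itemize}
\item If $3\leq d\leq\ln n/\ln\ln n$, then $cn^{1-2/d}\leq{\sf S}(\mathbf{G}_n)\leq n^{1-2/d}\ln^4n$.
\item If $\ln n/\ln\ln n<d=O(\ln^2n)$, then ${\sf S}(\mathbf{G}_n)=n/(\ln n)^{O(1)}$.
\item If $d=\Omega(\ln^2n)$, then ${\sf S}(\mathbf{G}_n)=\Theta(n)$.
\item If $d=\omega(\ln^2n)$, then $n(1-C\ln^2n/d)\leq{\sf S}(\mathbf{G}_n)\leq n$. Moreover, ${\sf S}(\mathbf{G}_n)\leq n(1-c/d)$ unless $d\in\{n-3,n-1\}$.
\end{itemize}
\end{theorem}

The degrees $n-3$ and $n-1$ are not excluded in~\cite{ABZZ}, but the last inequality is false for both of them, as we show in Section~\ref{sc:discussions}.

All the lower bounds will follow from a single stronger inequality, Theorem~\ref{th:lower}. As in~\cite{ABZZ}, the upper bounds are derived from a statement about arbitrary graphs. Its first part is proved in~\cite[Theorem 1.2]{ABZZ} for $d\leq\ln n/\ln\ln n$, with an extra factor of order $d^2$.

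\begin{theorem}
\label{th:upper}
Let $n\geq2$ and $d\geq3$. Every graph $G$ on $[n]$ whose degrees are at most $d$ satisfies
\begin{enumerate}
\item ${\sf S}(G)\leq160\,n^{1-2/d}(\log n)^{2+4/d}$;
\item ${\sf S}(G)\leq n-\lceil n/(2d)\rceil+1$.
\end{enumerate}
\end{theorem}

Since $2+4/d\leq10/3$, part 1 gives the first upper bound in Theorem~\ref{th:main}. Part 2 gives ${\sf S}(G)\leq n$ for every $d$, and ${\sf S}(G)\leq n(1-1/(4d))$ for $d<n/2$. For $d\geq n/2$ one sum still has to be saved, and we do this in Section~\ref{sc:dense}.

\paragraph{Proof strategy.}
For the lower bound, regard each edge of a labelled graph with $k$ sums as a linear relation between two labels and a sum. Extend a spanning forest to a minimal set $F$ of edges whose relations generate all the others. Each subset of the added edges gives an Euler tour in every component, and by minimality different subsets give different alternating sums of relations along these tours. The labels cancel in such sums, so there are few possible values, and $F$ has only $n+O(\sqrt{kn})$ edges. On the other hand, the relations of $F$ determine a graph of maximum degree at most $k$ that contains the whole of $G$. A union bound over $F$ finishes the proof. The graph need not even be connected. This is why we can do without the results on diameter, Hamiltonicity, asymptotic enumeration, and couplings of random regular graphs that the lower bound in~\cite{ABZZ} uses, and without its division into ranges of $d$.

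For the upper bound, we keep the product scheme of Alon and Capalbo~\cite{AC} that is followed in~\cite{ABZZ}: a label has $d$ components, and each edge sum is restricted in two of them. In~\cite{ABZZ} this scheme is carried out with the decomposition theorem of~\cite{AC}, Cayley expanders, mixing of random walks, and the Hajnal--Szemer\'edi theorem. We use none of these. K\H{o}nig's edge-colouring theorem covers the graph twice by $d$ subgraphs that are nearly forests. We cut these into shallow blocks and give every block a random bit. The trees may branch freely, because one more step of distance multiplies the number of vertices by at most $d$ while supplying $d$ new independent bits, and $d2^{-d}\leq1/2$.

Theorems~\ref{th:upper} and~\ref{th:lower} are thus proved from Euler's and K\H{o}nig's theorems alone. A result on random regular graphs is quoted in the proof of Theorem~\ref{th:main} only to save the one sum when $d\geq n/2$, a case that the argument in~\cite{ABZZ} does not cover.

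\paragraph{Related work.}
Sums along the edges of a graph were introduced by Erd\H{o}s and Szemer\'edi~\cite{ES}. From~\cite{ABZZ} we take the idea of replacing the unknown group by a small generating set of relations, together with the use of a spanning tree and of alternating sums along closed walks. Generating sets of relations had earlier been used to count Freiman isomorphism classes, see Green~\cite{Green}, and our pigeonhole step adapts the standard bound on the size of a dissociated set. Covers by subgraphs with at most one cycle in each component were used for universal graphs by Alon, Dodson, Jackson, McCarty, Nenadov, and Southern~\cite{ADJMNS}, whose random embedding loses a factor $2^{O(\sqrt{\log n})}$. Chen, Hou, and Liu~\cite{CHL} obtain related covers from the theorems of Hall and K\H{o}nig. Our labelling of a single tree is a variant of the randomised hypercube embeddings of Bhatt and Cai~\cite{BC} and of Leighton, Newman, Ranade, and Schwabe~\cite{LNRS}. Part 2 of Theorem~\ref{th:upper} is proved as in~\cite{ABZZ}, with the packing argument of Catlin~\cite{Catlin} and of Sauer and Spencer~\cite{SS} written out.

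\paragraph{Organisation.}
Section~\ref{sc:pre} contains two counting facts. The lower bounds are proved in Section~\ref{sc:lower} and the upper bounds in Section~\ref{sc:upper}. Section~\ref{sc:discussions} treats the two exceptional degrees and describes the gaps that remain.

\paragraph{Notation.}
We write $\log$ for the logarithm to base $2$, $\ln$ for the natural logarithm, and $|z|_1=\sum_i|z_i|$. The neighbourhood of a vertex $v$ is $N(v)$. All subgraphs of a graph on $[n]$ are taken to have vertex set $[n]$.

\section{Preliminaries}
\label{sc:pre}

\subsection{Random regular graphs}

The next claim lets us replace $\mathcal{G}_{n,d}$ by a random graph with the same number of edges. It rests on the known fact that evening out a degree sequence cannot decrease its number of realisations (see, e.g.,~\cite{Berger}), which we reprove.

\begin{claim}
\label{cl:regular}
A uniformly random graph on $[n]$ with $dn/2$ edges is $d$-regular with probability at least $(e(d+1))^{-n}$.
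\end{claim}

\begin{proof}
There are at most $\binom{dn+n}{n}\leq(e(d+1))^n$ degree sequences with sum $dn$, so it is enough to show that the constant one has the most realisations. Any other sequence has two entries with $d_u\geq d_v+2$. Replace them by $d_u-1$ and $d_v+1$. This lowers the sum of squares, so repeating the step leads to the constant sequence. We check that the step does not decrease the number of realisations.

Given a realisation of the old sequence, let $Y$ be the set of vertices outside $\{u,v\}$ that are adjacent to exactly one of $u,v$. Say $a$ of them are adjacent to $u$ and $b$ to $v$, so that $a-b=d_u-d_v\geq2$. Consider the class of all graphs obtained by choosing anew, for each vertex of $Y$, to which one of $u,v$ it is joined. It contains $\binom{a+b}{a}$ realisations of the old sequence and $\binom{a+b}{a-1}\geq\binom{a+b}{a}$ realisations of the new one. Different classes are disjoint, and the claim follows.
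\end{proof}

\subsection{Lattice points}

\begin{claim}
\label{cl:ball}
For integers $k\geq1$ and $R\geq0$, at most $\exp(2\sqrt{2kR})$ vectors $z\in\mathbb{Z}^k$ have $|z|_1\leq R$.
\end{claim}

\begin{proof}
Choosing the positions, signs, and absolute values of the $j$ nonzero entries, we find that the number of these vectors is
\[
\sum_{j\geq0}\binom kj2^j\binom Rj\leq\sum_{j\geq0}\frac{(2kR)^j}{(j!)^2}\leq\Biggl(\sum_{j\geq0}\frac{(2kR)^{j/2}}{j!}\Biggr)^2=\exp\bigl(2\sqrt{2kR}\bigr).\qedhere
\]
\end{proof}

\section{Lower bound}
\label{sc:lower}

We prove the following bound, which holds for every admissible pair $n,d$.

\begin{theorem}
\label{th:lower}
Let $3\leq d\leq n-1$ with $dn$ even, let $\mathbf{G}_n\sim\mathcal{G}_{n,d}$, and put $\mu:=\min\{1,\ln n/d\}$. With probability at least $1-d^{-n}$,
$$
{\sf S}(\mathbf{G}_n)>e^{-180\mu}\,n^{1-2/d}.
$$
\end{theorem}

\begin{proof}[Deduction of the lower bounds in Theorem~\ref{th:main}]
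Since $\mu\leq1$, whp ${\sf S}(\mathbf{G}_n)\geq e^{-180}n^{1-2/d}$. This is $\Omega(n/\ln^2n)$ for $d>\ln n/\ln\ln n$, and $\Omega(n)$ for $d=\Omega(\ln n)$. Since $\mu\leq\ln n/d$, whp we also have ${\sf S}(\mathbf{G}_n)\geq n^{1-182/d}\geq n(1-182\ln n/d)$.
\end{proof}

\subsection{Reduction}

Fix an integer $1\leq k\leq n$. A \emph{coloured graph} is a graph on $[n]$ in which every edge has a colour from $[k]$. We work in the free abelian group with basis $x_1,\ldots,x_n,y_1,\ldots,y_k$. The \emph{relation} of an edge $g=uv$ of colour $i$ is
$$
\rho(g):=x_u+x_v-y_i.
$$
For a coloured graph $F$, let $L(F)$ be the subgroup generated by the relations of its edges. Let $F^*$ be the graph on $[n]$ in which distinct $u,v$ are adjacent if $x_u+x_v-y_i\in L(F)$ for some $i$. Note that $F^*$ contains $F$ and depends only on $F$ and its colouring.

\begin{claim}
\label{cl:reduction}
If $G$ is a graph on $[n]$ with ${\sf S}(G)\leq k$, then there is a coloured graph $F$ with at most $n+42\sqrt{kn}$ edges such that $F\subseteq G\subseteq F^*$ and all degrees of $F^*$ are at most $k$.
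\end{claim}

\begin{proof}
Take an injection $A:[n]\to H$ whose edge sums lie among $a_1,\ldots,a_k\in H$, and give each edge $uv$ of $G$ a colour $i$ with $A(u)+A(v)=a_i$. Suppose $G$ has $\kappa$ components, and let $T$ consist of a rooted spanning tree of each of them. Let $F$ be minimal subject to $T\subseteq F\subseteq G$ and $L(F)=L(G)$. Then $G\subseteq F^*$. The homomorphism given by $x_v\mapsto A(v)$ and $y_i\mapsto a_i$ vanishes on $L(F)$, so $A(u)+A(v)\in\{a_1,\ldots,a_k\}$ for every edge $uv$ of $F^*$. As $A$ is injective, the degrees of $F^*$ are at most $k$.

It remains to bound $f:=|E(F)|$. For $X\subseteq E(F)\setminus E(T)$, let $Z$ be the symmetric difference of the cycles that the edges of $X$ close in $T$. Then $Z$ has even degrees and $Z\setminus E(T)=X$. Take every edge of $Z$ once and every edge of $E(T)\setminus Z$ twice. The resulting multigraph has even degrees, at most $2f$ edges, and the same components as $T$. In each component fix a closed Euler tour $g_1,g_2,\ldots$ starting at the root, and form
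$$
\rho(g_1)-\rho(g_2)+\rho(g_3)-\cdots.
$$
Let $\sigma(X)$ be the total of these expressions over all components.

The map $\sigma$ is injective. Indeed, suppose that $\sigma(X)=\sigma(X')$ and $g\in X\setminus X'$. The edge $g$ is traversed exactly once for $X$ and never for $X'$. The equation therefore expresses $\rho(g)$ as an integer combination of the relations of the other edges of $F$, contrary to minimality.

Along each tour the $x$-terms telescope, leaving $0$ or $2x_v$, where $v$ is the root. So the $x$-part of $\sigma(X)$ takes at most $2^\kappa$ values. Its $y$-part is a vector $z\in\mathbb{Z}^k$ with $|z|_1\leq2f$. Since $T$ has $n-\kappa$ edges, Claim~\ref{cl:ball} gives
$$
2^{f-n+\kappa}\leq2^\kappa\exp\bigl(4\sqrt{kf}\bigr),\qquad\text{and hence}\qquad f\leq n+6\sqrt{kf}.
$$
If $f\leq n$ we are done. Otherwise, dividing by $\sqrt f$ gives $\sqrt f\leq\sqrt n+6\sqrt k\leq7\sqrt n$, and so $f\leq n+42\sqrt{kn}$.
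\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

Let $k:=\lfloor e^{-180\mu}n^{1-2/d}\rfloor\leq n-1$. We must show that $\mathbb{P}({\sf S}(\mathbf{G}_n)\leq k)\leq d^{-n}$, and we may assume $k\geq1$. Put
$$
m:=\frac{dn}2,\qquad\theta:=\frac k{n-1},\qquad f:=n+42\sqrt{kn}\leq43n,
$$
and let $\mathbf{G}'$ be a uniformly random graph on $[n]$ with $m$ edges.

Fix a coloured graph $F$ with $j\leq m$ edges such that the degrees of $F^*$ are at most $k$. Then $F^*$ has at most $\theta\binom n2$ edges. Conditionally on $F\subseteq\mathbf{G}'$, the other $m-j$ edges of $\mathbf{G}'$ can be drawn one at a time without replacement. As long as all previous edges lie in $F^*$, the next one does so with probability at most $\theta$. Thus
$$
\mathbb{P}(F\subseteq\mathbf{G}'\subseteq F^*)\leq\theta^{m-j}\,\mathbb{P}(F\subseteq\mathbf{G}').
$$
The sum of $\mathbb{P}(F\subseteq\mathbf{G}')$ over all coloured graphs $F$ with $j$ edges is $\binom mjk^j$. By Claim~\ref{cl:reduction}, and since $k/\theta\leq n$,
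$$
\mathbb{P}({\sf S}(\mathbf{G}')\leq k)\leq\sum_{j\leq f}\binom mjk^j\theta^{m-j}
\leq\theta^m(dn)^f\sum_{j\geq0}\binom mjd^{-j}\leq\theta^m(dn)^fe^{n/2}.
$$
Conditioned on being $d$-regular, $\mathbf{G}'$ has distribution $\mathcal{G}_{n,d}$. Claim~\ref{cl:regular} and the inequality $e^{3/2}(d+1)\leq d^3$ now give
\begin{equation}
\label{eq:root}
\mathbb{P}({\sf S}(\mathbf{G}_n)\leq k)^{1/n}\leq e^{3/2}(d+1)\,(dn)^{f/n}\,\theta^{d/2}\leq d^{46}\cdot n^{42\sqrt{k/n}}\cdot n\theta^{d/2}.
\end{equation}
Write $\lambda:=\ln n/d$. By the choice of $k$,
$$
\sqrt{k/n}\,\ln n\leq d\lambda e^{-\lambda}\leq d\mu
\qquad\text{and}\qquad
n\theta^{d/2}\leq\Bigl(\frac n{n-1}\Bigr)^{d/2}e^{-90d\mu}\leq e^{1/2}e^{-90d\mu}.
$$
So the right-hand side of~\eqref{eq:root} is at most $d^{47}e^{-48d\mu}$. This is at most $1/d$, because $d\mu=\min\{d,\ln n\}\geq\ln d$.\qed

\section{Upper bound}
\label{sc:upper}

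Sections~\ref{sc:part1} and~\ref{sc:part2} prove the two parts of Theorem~\ref{th:upper}. For part 1 we find a labelling by binary matrices that has few edge sums and uses no label too often, and then append a few bits to make it injective. Section~\ref{sc:dense} completes the proof of Theorem~\ref{th:main}.

\subsection{Proof of Theorem~\ref{th:upper}, part 1}
\label{sc:part1}

The group and the set of sums will not depend on the graph. In other words, as in~\cite[Theorem 4.1]{ABZZ}, we obtain a universal Cayley sum-graph.

\begin{theorem}
\label{th:universal}
For all $n\geq2$ and $d\geq3$ there are an integer $t$ and a set $\Sigma\subseteq\mathbb{Z}_2^t$ of size at most $160\,n^{1-2/d}(\log n)^{2+4/d}$ such that every graph on $[n]$ with degrees at most $d$ has an injection into $\mathbb{Z}_2^t$ with all edge sums in $\Sigma$.
\end{theorem}

Call a binary $d\times p$ matrix \emph{light} if it has two rows that each contain at most one nonzero entry.

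\begin{lemma}
\label{lm:map}
Let $p\geq1$ be an integer, $r:=dp$, and $M:=n2^{-r}+4r^2$. For every graph $G$ on $[n]$ with degrees at most $d$, there is a map $\varphi:[n]\to\mathbb{Z}_2^{d\times p}$ that takes each value at most $2M$ times and such that $\varphi(u)+\varphi(v)$ is light for every edge $uv$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:universal}]
If $2^d>n/\log^2n$, the stated bound exceeds $2n$, and we take $\Sigma=\mathbb{Z}_2^t$ with $n\leq2^t<2n$. Otherwise let $p\geq1$ be the largest integer with $2^{dp}\leq n/\log^2n$, and define $r,M$ as in the lemma. Then
$$
r\leq\log n,\qquad r^22^r\leq n,\qquad4^{-p}\leq4\bigl(\log^2n/n\bigr)^{2/d}.
$$
Choose $s$ with $2M\leq2^s<4M$, and let $\Sigma\subseteq\mathbb{Z}_2^{d\times p}\times\mathbb{Z}_2^s$ consist of the pairs whose first component is light. Given $G$, take $\varphi$ from Lemma~\ref{lm:map} and a map $\psi:[n]\to\mathbb{Z}_2^s$ that is injective on each fibre of $\varphi$. Then $(\varphi,\psi)$ is an injection with all edge sums in $\Sigma$. Finally,
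\[
|\Sigma|\leq\binom d2(p+1)^2\,2^{r-2p}\cdot4M\leq8r^24^{-p}\bigl(n+4r^22^r\bigr)\leq160\,n^{1-2/d}(\log n)^{2+4/d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:map}]
\textbf{Covering $G$.} The vertex--edge incidence graph of $G$ is bipartite and has degrees at most $d$. By K\H{o}nig's theorem, it has a proper edge-colouring with colours from $[d]$. Let $G_i$ consist of the edges of $G$ that have an incidence of colour $i$. Every edge of $G$ lies in exactly two of $G_1,\ldots,G_d$. Colour $i$ assigns to each edge of $G_i$ one of its ends, injectively, so each component of $G_i$ is a tree plus at most one extra edge. Fix and root these trees. Let $h_i(v)$ be the depth of $v$ in its tree and $\pi_i(v)$ its parent, a root being its own parent.

\medskip\noindent
\textbf{Blocks.} For $i\in[d]$ and $j\in\mathbb{Z}_p$, delete from $G_i$ the edge joining $v$ to its parent for every non-root $v$ with $h_i(v)\equiv j\pmod p$. Call the components of the remaining graph the \emph{$(i,j)$-blocks}. The deletion cuts the trees into subtrees, and a block is either one subtree or two subtrees joined by an extra edge. The \emph{tops} of a block are the vertices of least depth in these one or two subtrees. Walking from any vertex $v$ towards the root, we see that
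\begin{equation}
\label{eq:top}
\text{for $0\leq l<p$, the vertex $\pi_i^l(v)$ is a top of the $(i,\,h_i(v)-l)$-block containing $v$.}
\end{equation}
Indeed, the walk meets no deleted edge before $\pi_i^l(v)$, and this vertex is either the root or has lost the edge to its parent.

For each pair $(i,j)$ give every $(i,j)$-block a uniformly random bit, all choices being independent. Let the $(i,j)$ entry of $\varphi(v)$ be the bit of the $(i,j)$-block containing $v$. An edge $uv$ of $G_i$ is deleted for at most one $j$, so row $i$ of $\varphi(u)+\varphi(v)$ has at most one nonzero entry. Hence all edge sums are light.

\medskip\noindent
\textbf{Sizes of the fibres.} Fix a matrix $a\in\mathbb{Z}_2^{d\times p}$ and a set $U$ of at most $r$ vertices. Let $\mathcal{E}_U$ be the event that $\varphi(u)=a$ for all $u\in U$. This event prescribes the bits of the blocks that meet $U$ and says nothing about the other blocks. Let $W$ be the set of tops of the blocks that meet $U$, so that $|W|\leq2r|U|\leq2r^2$.

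Suppose that $v$ is at distance $\ell\leq\infty$ from $W$ in $G$. For $i\in[d]$ and $0\leq l<\min\{\ell,p\}$ we have $\pi_i^l(v)\notin W$, so the block in~\eqref{eq:top} does not meet $U$. These blocks determine $d\min\{\ell,p\}$ different entries of $\varphi(v)$, whence
$$
\mathbb{P}(\varphi(v)=a\mid\mathcal{E}_U)\leq2^{-d\min\{\ell,p\}}.
$$
For $\ell<p$, at most $|W|d^\ell$ vertices are at distance $\ell$ from $W$. As $d2^{-d}\leq1/2$,
\begin{equation}
\label{eq:step}
\sum_{v\in[n]}\mathbb{P}(\varphi(v)=a\mid\mathcal{E}_U)\leq n2^{-r}+2r^2\sum_{\ell\geq0}\bigl(d2^{-d}\bigr)^\ell\leq M.
\end{equation}
Let $Z_a:=|\varphi^{-1}(a)|$. For $0\leq q\leq r$, inequality~\eqref{eq:step} gives
$$
\mathbb{E}Z_a^{q+1}=\sum_{u_1,\ldots,u_q}\mathbb{P}\bigl(\mathcal{E}_{\{u_1,\ldots,u_q\}}\bigr)\sum_v\mathbb{P}\bigl(\varphi(v)=a\mid\mathcal{E}_{\{u_1,\ldots,u_q\}}\bigr)\leq M\,\mathbb{E}Z_a^q.
$$
So $\mathbb{E}Z_a^{r+1}\leq M^{r+1}$, and $\mathbb{P}(Z_a>2M)\leq2^{-r-1}$ by Markov's inequality. There are $2^r$ matrices $a$, so with probability at least $1/2$ every fibre has size at most $2M$.
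\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}, part 2}
\label{sc:part2}

Fix $U\subseteq\mathbb{Z}_n$ of size $\lceil n/(2d)\rceil-1$, so that $2d|U|<n$. Call an edge \emph{bad} if its sum lies in $U$, and choose a bijection $A:[n]\to\mathbb{Z}_n$ with the fewest bad edges. It suffices to show that there are none. Suppose that $vv'$ is bad. Each of the sets
$$
\{w:\ A(w)+A(y)\in U\text{ for some }y\in N(v)\},\qquad
\{w:\ A(v)+A(y)\in U\text{ for some }y\in N(w)\}
$$
has at most $d|U|$ elements, and both contain $v$. So some vertex $w\neq v'$ lies in neither. Exchange the labels of $v$ and $w$. Now no edge with exactly one end in $\{v,w\}$ is bad, and $vv'$ is such an edge. All other edges keep their sums. This contradicts the choice of $A$.\qed

\subsection{Degrees at least $n/2$}
\label{sc:dense}

Let $n/2\leq d\leq n-2$ and $d\neq n-3$. The complement of $\mathbf{G}_n$ is a uniformly random regular graph whose degree is either $1$ or at least $3$. In the first case it is a perfect matching. In the second case we use the theorem that $\mathcal{G}_{n,d'}$ is whp Hamiltonian for all $3\leq d'\leq n-1$~\cite{CFR,KSVW,RW}. Either way, whp the complement contains $\lfloor(n-1)/2\rfloor$ disjoint edges. Label the ends of the $j$th of them by $j$ and $-j$, and extend this to a bijection $[n]\to\mathbb{Z}_n$. No edge of $\mathbf{G}_n$ has sum $0$, so
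$$
{\sf S}(\mathbf{G}_n)\leq n-1\leq n\bigl(1-1/(2d)\bigr).
$$
This completes the proof of Theorem~\ref{th:main}.\qed

\section{Discussions}
\label{sc:discussions}

We first show that the two exceptions in Theorem~\ref{th:main} are necessary. Edges with the same sum form a matching, so ${\sf S}(K_n)=n$ for odd $n$. This settles $d=n-1$.

Now let $d=n-3$, where $n\equiv1\pmod 8$ and $n>30$. Suppose that a $d$-regular graph $G$ has an injective labelling whose set of edge sums $\Sigma$ has at most $n-1$ elements. Let $B$ be the set of labels. After a translation we may assume that $0\in B$. Each set $b+B$ with $b\in B$ contains at least $n-3$ elements of $\Sigma$, so
$$
|B\cap(x+B)|\geq n-5\qquad\text{for all }x\in K:=B-B.
$$
For $x,y\in K$ the sets $x+B$ and $y+B$ therefore meet, that is, $x-y\in K$. Thus $K$ is a subgroup containing $B$. Summing over $x$ gives $|K|(n-5)\leq n^2$, so $n\leq|K|\leq n+5$. In particular $8$ does not divide $|K|$, and an equation $2b=s$ has at most four solutions in $K$. Take $s\in K\setminus\Sigma$. The two-element sets $\{b,s-b\}\subseteq B$ form a matching in the complement of $G$ that misses at most $5+4$ vertices. Hence this $2$-regular complement has at most nine odd cycles. However, the number of triangles in a random $2$-regular graph converges in distribution to a Poisson variable of mean $1/6$~\cite{Bollobas}. So ${\sf S}(\mathbf{G}_n)=n$ with probability bounded away from zero.

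Two gaps remain. For constant $d$, Theorems~\ref{th:upper} and~\ref{th:lower} differ by a factor of order $(\log n)^{2+4/d}$, and we do not settle the question from~\cite{ABZZ} of the true order of ${\sf S}(\mathbf{G}_n)$. Theorem~\ref{th:lower} does settle it for $d=\Omega(\ln n)$, where the order is $n$. For $\ln n\ll d<n/2$, our bounds place $n-{\sf S}(\mathbf{G}_n)$ whp between $n/(4d)$ and $182\,n\ln n/d$. It would be interesting to know whether the logarithm is needed.

\begin{thebibliography}{99}

\bibitem{AABL} N. Alon, O. Angel, I. Benjamini, E. Lubetzky, Sums and products along sparse graphs, \emph{Israel J. Math.} 188 (2012), 353--384.

\bibitem{ABZZ} N. Alon, I. Benjamini, G. Zakharov, M. Zhukovskii, Sums along the edges of bounded degree graphs, arXiv:2507.01138 (2025).

\bibitem{AC} N. Alon, M. Capalbo, Sparse universal graphs for bounded-degree graphs, \emph{Random Structures Algorithms} 31 (2007), 123--133.

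\bibitem{ADJMNS} N. Alon, N. Dodson, C. Jackson, R. McCarty, R. Nenadov, L. Southern, Universality for graphs with bounded density, arXiv:2311.05500 (2023).

\bibitem{Berger} A. Berger, The connection between the number of realizations for degree sequences and majorization, arXiv:1212.5443 (2012).

\bibitem{BC} S. Bhatt, J.-Y. Cai, Taking random walks to grow trees in hypercubes, \emph{J. ACM} 40 (1993), 741--764.

\bibitem{Bollobas} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} 1 (1980), 311--316.

\bibitem{Catlin} P. A. Catlin, Subgraphs of graphs, I, \emph{Discrete Math.} 10 (1974), 225--233.

\bibitem{CHL} W. Chen, J. Hou, S. Liu, Optimal spanning universal hypergraphs for bounded density, arXiv:2612.16442 (2026).

\bibitem{CFR} C. Cooper, A. Frieze, B. Reed, Random regular graphs of non-constant degree: connectivity and Hamiltonicity, \emph{Combin. Probab. Comput.} 11 (2002), 249--261.

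\bibitem{ES} P. Erd\H{o}s, E. Szemer\'edi, On sums and products of integers, in \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983, 213--218.

\bibitem{Green} B. Green, Counting sets with small sumset, and the clique number of random Cayley graphs, \emph{Combinatorica} 25 (2005), 307--326.

\bibitem{KSVW} M. Krivelevich, B. Sudakov, V. H. Vu, N. C. Wormald, Random regular graphs of high degree, \emph{Random Structures Algorithms} 18 (2001), 346--363.

\bibitem{LNRS} F. T. Leighton, M. J. Newman, A. G. Ranade, E. J. Schwabe, Dynamic tree embeddings in butterflies and hypercubes, \emph{SIAM J. Comput.} 21 (1992), 639--654.

\bibitem{RW} R. W. Robinson, N. C. Wormald, Almost all regular graphs are Hamiltonian, \emph{Random Structures Algorithms} 5 (1994), 363--374.

\bibitem{SS} N. Sauer, J. Spencer, Edge disjoint placement of graphs, \emph{J. Combin. Theory Ser. B} 25 (1978), 295--302.

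\end{thebibliography}

\end{document}
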